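\documentclass[11pt]{amsart}
\usepackage{amssymb, mathrsfs, fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Chabauty limits of parahoric subgroups via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract:}~
Let $G$ be a semisimple group over a non-archimedean local field.
We give a short proof of the theorem of Guivarc'h and R\'emy which computes the Chabauty limits of the parahoric subgroups of $G$.
One identity in the big cell yields the limit of an arbitrary compact open subgroup under conjugation by a contracting sequence in a split torus.
For a parahoric subgroup, convexity in the Bruhat-Tits building then identifies the Levi part of the limit.
The argument is the same in all ranks and characteristics, and it uses neither measures nor a boundary of the building.
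\par}

\section*{Introduction}

A symmetric space or a Euclidean building can be compactified by letting stabilizers degenerate.
The closed subgroups of a locally compact group form a compact space for the Chabauty topology, so it is enough to take the closure of the set of point stabilizers.
This idea of Y.~Guivarc'h was developed in \cite{GJT} for symmetric spaces and in \cite{GR} for Bruhat-Tits buildings.
To use it, one must know which sequences of stabilizers converge, and to what.
For buildings the answer is the following theorem \cite[Theorem 3]{GR}, to which we have appended the basic properties of the limit.

\medskip

{\bf Convergence theorem.}~{\it
Let $G$ be a simply connected semisimple group over a non-archimedean local field $F$.
Let $I$ be a set of simple roots, with standard parabolic subgroup $P_I=M_I\ltimes U^I$.
Consider points $x_n$ of the standard closed Weyl chamber, whose distance to the sector panel of each simple root outside $I$ tends to infinity, and whose projections to the apartment of $[M_I,M_I]$ eventually lie in one facet $\sigma$.
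Then the stabilizers of the points $x_n$ converge in the Chabauty topology to $K_\sigma\ltimes(U^I)_F$, where $K_\sigma$ consists of the elements of $(M_I)_F$ fixing all points of the standard apartment above $\sigma$.
The limit is Zariski dense in $P_I$, and $K_\sigma$ is a maximal compact subgroup of $(M_I)_F$ exactly when $\sigma$ is a vertex.}

\medskip

Our purpose is to give a simpler proof of this statement (Theorem \ref{th - parahoric} and Proposition \ref{prop - limit}).
The version for sequences of vertices, given in the introduction of \cite{GR}, is Corollary \ref{cor - vertices}; there $G$ need not be simply connected.
That version calls the Levi part of the limit a \emph{maximal} compact subgroup.
This is true for special vertices, but it can fail for other vertices, as an example in ${\rm Sp}_4$ shows (\ref{ss - Sp4}); Theorem 3 of \cite{GR} is not affected.
We do not revisit the structure, identification and parametrization theorems which \cite{GR} builds on the convergence theorem.

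\medskip

Several proofs are available.
The original one attaches to each $x_n$ a probability measure on the Furstenberg boundary and studies the supports and stabilizers of the limit measures.
This determines the limit group up to a split torus, first for vertices $\sigma$ and then for all facets, and an eigenvalue argument removes the torus.
P.-E.~Caprace and J.~L\'ecureux \cite{CL} treat general buildings with a strongly transitive group.
They construct a combinatorial compactification and a theory of sectors for it, and obtain the limit as the locally finite radical of the stabilizer of a boundary point; see also \cite[\S 8]{RT}.
Their method applies to non-algebraic groups, which ours does not.
C.~Ciobotaru and A.~Leitner \cite{CiL} give a geometric proof for ${\rm SL}_n({\bf Q}_p)$ based on several Levi decompositions, and T.~Haettel \cite{Haettel} gives a proof without measures for real groups.

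\medskip

We first forget that the groups are parahoric, and prove the following (Theorem \ref{th - open}).

\medskip

{\bf Contraction theorem.}~{\it
Let $K$ be any compact open subgroup of $G_F$.
Let $t_n$ be rational points of the split center of $M_I$ such that $|a(t_n)|\to\infty$ for each simple root $a\notin I$.
Then $t_nKt_n^{-1}$ converges to $K'\ltimes(U^I)_F$, where $K'$ is the projection to $(M_I)_F$ of the intersection of $K$ with the parabolic subgroup opposite $P_I$.}

\medskip

The proof takes about ten lines.
Given elements $k_n\to k$ of $K$, we move them into the big cell by multiplying by one unipotent element.
This element disappears in the limit after conjugation by $t_n$, and in the big cell the conjugation can be read factor by factor.
The exact limit comes out at once: there is no torus to remove, and the relative growth rates of the roots play no role.
An elementary lemma on fixed points in an apartment then gives the convergence theorem.
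Only textbook facts on algebraic groups, buildings and the Chabauty topology are quoted, and no result of the papers just discussed is used.

\medskip

Some ideas are borrowed.
Bringing $x_n$ back to a bounded set by the split center of $M_I$, and contracting a big cell, both occur in \cite[2.2.2]{GR}, where they are applied to measures.
Our computation can be viewed as a coordinate-free form of the matrix computation sketched for ${\rm SL}_n$ in \cite[6.2.3]{GR}.
Its meaning is that the graph of conjugation by $t_n$ degenerates into the fiber product of two opposite parabolic subgroups over their Levi factor.
That degeneration is familiar from the wonderful compactification \cite{DP}; related limits are computed in \cite{CDW} for symmetric subgroups of real groups and in \cite{CLSS} for graphs of transformations of flag manifolds.
What we add is a direct proof on rational points, and the observation that it suffices for the convergence theorem.

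\medskip

{\bf Notation.}~
The field $F$ is a non-archimedean local field of any characteristic, with valuation $v_F:F^\times\to{\bf Z}$ and absolute value $|\cdot|$.
The $F$-group $G$ is connected and semisimple; it is simply connected only where we say so.
Its Bruhat-Tits building is $X$, and $K_x$ is the stabilizer of $x\in X$ in $G_F$.
Groups of rational points $H_F$ carry the topology coming from $F$.
References to \cite{GR} follow the arXiv version.

\medskip

{\bf Structure of the paper.}~
Section \ref{s - background} lists the standard facts we need.
Section \ref{s - convergence} contains the proofs.
Section \ref{s - examples} gives the example in ${\rm Sp}_4$ and adapts the main computation to real groups.

\section{Parabolic subgroups. Apartments. Canonical sequences}
\label{s - background}

This section sets up the objects in the convergence theorem.
The facts used later are labeled (A1)--(A3) and (B1)--(B3).

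\subsection{Parabolic subgroups}
Fix a maximal $F$-split torus $T$ of $G$, a basis $S$ of its root system $\Phi$, and a subset $I\subset S$.
Let $\Phi_I$ be the set of roots in the span of $I$.
Let $T^I$ be the largest subtorus of $T$ on which these roots are trivial, and let $M_I$ be its centralizer.
The standard parabolic subgroup of type $I$ and its opposite are $P_I=M_I\ltimes U^I$ and $M_I\ltimes U^{I,-}$.
For rational points we write
$$M=(M_I)_F,\qquad U=(U^I)_F,\qquad U^-=(U^{I,-})_F,\qquad P=MU,\qquad P^-=U^-M,$$
and we let $\pi:P^-\to M$ be the projection with kernel $U^-$.

\subsubsection{}
The first two facts are \cite[I.2.5.3]{Margulis} and \cite[14.21]{Borel}; the density in (A2) follows from (A1).

\begin{enumerate}
\item[(A1)] If $H$ is a smooth connected $F$-group, each non-empty open subset of $H_F$ is Zariski dense in $H$.
\item[(A2)] Multiplication is a homeomorphism from $U^-\times M\times U$ onto a dense open subset $\Omega=U^-P$ of $G_F$, the {\it big cell}.
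\end{enumerate}

\subsubsection{}
Call a sequence $\{t_n\}$ in $(T^I)_F$ {\it contracting} if $|a(t_n)|\to\infty$ for all $a\in S\setminus I$.

\begin{enumerate}
\item[(A3)] If $\{t_n\}$ is contracting, then $t_nv_nt_n^{-1}\to1$ and $t_n^{-1}u_nt_n\to1$ for all relatively compact sequences $\{v_n\}$ in $U^-$ and $\{u_n\}$ in $U$.
\end{enumerate}

Indeed, since $T$ is split, the algebra $F[U^I]$ has finitely many non-zero generators $f$ with $f(1)=0$ and $f(tut^{-1})=\chi_f(t)f(u)$, where $\chi_f$ is a character of $T$.
The lowest Taylor term of $f$ at $1$ is a homogeneous polynomial of positive degree on ${\rm Lie}(U^I)$, so $\chi_f$ is a non-empty sum of positive roots outside $\Phi_I$.
Hence $f(t_n^{-1}u_nt_n)=\chi_f(t_n)^{-1}f(u_n)\to0$.
The case of $U^-$ is symmetric.

\subsection{Apartments}
Our references for buildings are \cite{BT1}, \cite{BT2} and the summary \cite[\S\S 1--3]{Tits}.

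\subsubsection{}
\label{sss - building}
The proof of convergence needs only the following.

\begin{enumerate}
\item[(B1)] The building $X$ is a locally finite polysimplicial complex with a CAT(0) metric $d$.
The group $G_F$ acts by isometric automorphisms, and each $K_x$ is compact and open.
If $G$ is simply connected, then $K_x$ depends only on the facet containing $x$; it is the {\it parahoric subgroup} of that facet.
\item[(B2)] The apartment $A$ of $T$ is a convex Euclidean subspace of $X$.
Taking a special vertex $o$ as origin, we identify it with $X_*(T)\otimes{\bf R}$, so that $S$ is a system of linear coordinates.
An element $t\in T_F$ acts on $A$ by the translation given by $a(t.x)=a(x)-v_F(a(t))$.
The facets of $A$ are cut out by the {\it walls}.
These form a locally finite $T_F$-invariant family of hyperplanes $\{a=c\}$ with $a\in\Phi$, in which every root occurs.
\end{enumerate}

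We note two consequences of (B1).
First, for $g\in G_F$ the function $x\mapsto d(x,g.x)$ is convex \cite[II.2.2]{BH}.
Second, {\it the points of a bounded subset of $X$ have only finitely many stabilizers}.
Indeed such a subset meets finitely many facets, and the stabilizer of a point of a facet lies between the pointwise and setwise stabilizers of the facet, the former having finite index in the latter.

\subsubsection{}
Let $L\subset A$ be the common kernel of the roots in $I$, and let $p_I:A\to A_I=A/L$ be the projection.
By (B2), the group $(T^I)_F$ acts on $A$ through a lattice of $L$.
An {\it $I$-wall} is a wall $\{a=c\}$ with $a\in\Phi_I$; equivalently, it is a wall invariant under translation by $L$.
The images of the $I$-walls cut $A_I$ into bounded convex facets, and make it the standard apartment of $[M_I,M_I]$ \cite[7.6]{BT1}.

The last fact serves only to decide when a compact subgroup of $M$ is maximal.
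It is the affine Bruhat decomposition of $M$ \cite[7.3.4 and 7.6]{BT1}.

\begin{enumerate}
\item[(B3)] The normalizer $N$ of $T$ in $M$ stabilizes $A$, and the reflection in any $I$-wall is induced by an element of $N$.
For $x\in A$ we have $M=(K_x\cap M)\,N\,(K_x\cap M)$.
\end{enumerate}

\subsection{Canonical sequences}
The closed Weyl chamber is $\overline{\mathscr Q}=\{x\in A: a(x)\geq0 \text{ for all } a\in S\}$.
Its sector panels are the cones $\Pi^a=\overline{\mathscr Q}\cap\ker a$ for $a\in S$, and $P_I$ is the parabolic subgroup attached to the face at infinity of the cone $\overline{\mathscr Q}\cap L$.
Distinct simple roots have non-positive inner product, so the orthogonal projection onto $\ker a$ maps $\overline{\mathscr Q}$ into $\Pi^a$.
Thus $d(x,\Pi^a)=a(x)/\|a\|$ for $x\in\overline{\mathscr Q}$.
The next notions come from \cite[1.2 and 1.3]{GR}, where a point $z$ is recorded by its family $\underline d$ of distances to sector panels.

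\medskip

{\bf Definition.}~{\it
\begin{enumerate}
\item[(i)] Let $\sigma$ be a facet of $A_I$.
A sequence $\{x_n\}$ in $\overline{\mathscr Q}$ is {\rm $I$-canonical with facet $\sigma$} if $a(x_n)\to+\infty$ for all $a\in S\setminus I$, and $p_I(x_n)\in\sigma$ for large $n$.
\item[(ii)] For $z\in A_I$, let $K_{I,z}$ be the group of elements of $M$ fixing each point of $p_I^{-1}(z)$, and put $D_{I,z}=K_{I,z}\ltimes U$.
\end{enumerate}}

\section{Convergence in the Chabauty topology}
\label{s - convergence}

We deal first with conjugates of one compact open subgroup, then with point stabilizers, and we end by describing the limits.
We use the usual criterion \cite[3.1.3]{CEG}: closed subgroups $H_n$ of $G_F$ converge to a closed subgroup $H$ if and only if

\begin{enumerate}
\item[(C1)] each element of $H$ is the limit of a sequence $h_n\in H_n$, and
\item[(C2)] whenever elements $h_n\in H_n$ converge along a subsequence, the limit lies in $H$.
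\end{enumerate}

\subsection{Compact open subgroups}
The building plays no part in this subsection.

\begin{theorem}
\label{th - open}
Let $K$ be a compact open subgroup of $G_F$ and let $\{t_n\}$ be a contracting sequence in $(T^I)_F$.
Then $t_nKt_n^{-1}$ converges to $\pi(K\cap P^-)\ltimes U$.
\end{theorem}

\subsubsection{}
Condition (C2) comes from the following computation.

\begin{lemma}
\label{lemma - cell}
Let $\{t_n\}$ be contracting.
If $k_n\to k$ and $t_nk_nt_n^{-1}\to g$ in $G_F$, then $k\in P^-$ and $g\in\pi(k)U$.
\end{lemma}

{\it Proof}.~
The set $\Omega\cap k^{-1}\Omega$ is non-empty by (A2), and it is stable under right multiplication by $P$.
So it contains some $w\in U^-$.
By (A2) again, we can write $kw=vmu$ and, for large $n$, $k_nw=v_nm_nu_n$, with $v_n\to v$ in $U^-$, $m_n\to m$ in $M$ and $u_n\to u$ in $U$.
Since $t_n$ centralizes $M$, we have
$$(t_nk_nt_n^{-1})\,(t_nwt_n^{-1})=(t_nv_nt_n^{-1})\;m_n\;(t_nu_nt_n^{-1}).$$
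By (A3), both $t_nwt_n^{-1}$ and $t_nv_nt_n^{-1}$ tend to $1$.
Hence $u_n'=t_nu_nt_n^{-1}$ tends to $m^{-1}g$, and $g\in mU$ because $U$ is closed.
Applying (A3) to the convergent sequence $\{u'_n\}$ gives $u_n=t_n^{-1}u'_nt_n\to1$.
So $u=1$, and $k=vmw^{-1}$ lies in $P^-$ with $\pi(k)=m$.
\qed

\subsubsection{}
{\it Proof of Theorem \ref{th - open}}.~
The proposed limit is closed, since $\pi(K\cap P^-)$ is compact.
Suppose that $t_nk_nt_n^{-1}\to g$ along a subsequence, with $k_n\in K$.
As $K$ is compact, we may also assume that $k_n\to k\in K$.
Lemma \ref{lemma - cell} gives $g\in\pi(K\cap P^-)U$, which is (C2).

For (C1), let $u\in U$, and let $vm\in K$ with $v\in U^-$ and $m\in M$.
As $K$ is open, (A3) shows that $k_n=vm\,t_n^{-1}ut_n$ lies in $K$ for large $n$.
Then $t_nk_nt_n^{-1}=(t_nvt_n^{-1})\,mu$ tends to $mu$.
\qed

\subsection{Parahoric subgroups}
The simply connected case of the next statement is \cite[Theorem 3]{GR}.

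\begin{theorem}
\label{th - parahoric}
Let $\{x_n\}$ be an $I$-canonical sequence with facet $\sigma$, and let $z\in\sigma$.
Assume that $G$ is simply connected, or that $p_I(x_n)=z$ for large $n$.
Then $K_{x_n}$ converges to $D_{I,z}$.
\end{theorem}

\subsubsection{}
We need to know the Levi part produced by Theorem \ref{th - open} for a point stabilizer.
The equalities below are known consequences of Bruhat-Tits theory; they can be checked directly by convexity.

\begin{lemma}
\label{lemma - Levi}
\begin{enumerate}
\item[(i)] For $x\in A$ we have $\pi(K_x\cap P^-)=K_x\cap M=K_{I,p_I(x)}$.
\item[(ii)] If $G$ is simply connected, then $z\mapsto K_{I,z}$ is constant on each facet $\sigma$ of $A_I$.
\end{enumerate}
\end{lemma}

{\it Proof}.~
(i). Suppose that $vm$ fixes $x$, with $v\in U^-$ and $m\in M$.
Choose $t\in(T^I)_F$ with $|a(t)|>1$ for all $a\in S\setminus I$.
The points $t^{-j}.x$, $j\geq0$, are equally spaced along a line of $A$, so the sequence
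$$\delta_j=d(t^{-j}.x,\;vm\,t^{-j}.x)=d(x,\;(t^jvt^{-j})\,m.x)$$
is convex.
By (A3) and the openness of $K_{m.x}$, it equals $d(x,m.x)$ for large $j$.
An eventually constant convex sequence is non-increasing, so $d(x,m.x)\leq\delta_0=0$.
Thus $m$ fixes $x$.
Since $m$ commutes with $(T^I)_F$, it fixes each point of the orbit $(T^I)_F.x$, hence each point of its convex hull $x+L$.
This proves $\pi(K_x\cap P^-)\subset K_{I,p_I(x)}$.
The inclusions $K_{I,p_I(x)}\subset K_x\cap M\subset\pi(K_x\cap P^-)$ are clear.

(ii). Let $z\in\sigma$.
A wall which is not an $I$-wall meets $p_I^{-1}(z)$ in a proper affine subspace, so some $x\in p_I^{-1}(z)$ lies on no such wall.
Any $y\in p_I^{-1}(\sigma)$ close enough to $x$ then has the same position as $x$ with respect to every wall, and so lies in the same facet of $A$.
By (B1) we have $K_y=K_x$, whence $K_{I,p_I(y)}=K_{I,z}$ by (i).
The map is therefore locally constant on $\sigma$, which is connected.
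\qed

\subsubsection{}
{\it Proof of Theorem \ref{th - parahoric}}.~
The sequence $\{p_I(x_n)\}$ is bounded and $(T^I)_F$ acts through a lattice of $L$.
So $x_n=t_n.y_n$, with $t_n\in(T^I)_F$ and $\{y_n\}$ bounded in $A$.
Since $-v_F(a(t_n))=a(x_n)-a(y_n)$, the sequence $\{t_n\}$ is contracting.
Since $p_I(y_n)=p_I(x_n)$, Lemma \ref{lemma - Levi} gives $\pi(K_{y_n}\cap P^-)=K_{I,z}$ for large $n$.
There are only finitely many groups $K_{y_n}$ (\ref{sss - building}).
Along each infinite set of indices on which $K_{y_n}$ is constant, Theorem \ref{th - open} shows that $K_{x_n}=t_nK_{y_n}t_n^{-1}$ tends to $K_{I,z}\ltimes U$.
Hence so does the whole sequence.
\qed

\subsection{Limit groups}
Convergence being established, we turn to the remaining assertions of the convergence theorem and to its usual variants.

\subsubsection{}
The properties of the limit are read off from its definition.

\begin{prop}
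\label{prop - limit}
Let $z\in A_I$.
\begin{enumerate}
\item[(i)] The group $D_{I,z}$ is Zariski dense in $P_I$.
\item[(ii)] If $z$ is a vertex of $A_I$, then $K_{I,z}$ is a maximal compact subgroup of $M$.
The converse holds if $G$ is simply connected.
\end{enumerate}
\end{prop}

{\it Proof}.~
(i). By Lemma \ref{lemma - Levi} (i), the group $K_{I,z}$ is compact and open in $M$.
So $D_{I,z}$ is open in $P$, and (A1) applies.

(ii). Let $z$ be a vertex and let $C\supset K_{I,z}$ be a compact subgroup of $M$.
The group $C\cap N$ has finite orbits in $A$, so it fixes some $y\in A$.
By (B3), it induces the reflections in all $I$-walls containing $p_I^{-1}(z)$.
These walls have intersection $p_I^{-1}(z)$, so $p_I(y)=z$ and $C\cap N\subset K_y\cap M=K_{I,z}$.
The decomposition in (B3) now gives $C=K_{I,z}(C\cap N)K_{I,z}=K_{I,z}$.

Conversely, let $G$ be simply connected, and suppose that the facet $\sigma$ of $z$ is not a vertex.
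Pick a vertex $z'\in\overline\sigma$.
By Lemma \ref{lemma - Levi} (ii), the group $K_{I,z}$ fixes each point of $p_I^{-1}(\sigma)$ and of its closure, so $K_{I,z}\subset K_{I,z'}$.
Some $I$-wall contains $p_I^{-1}(z')$ but not $p_I^{-1}(z)$.
An element of $N$ inducing the reflection in this wall shows that the inclusion is strict.
\qed

\subsubsection{}
For vertices, the hypothesis can be stated with distances alone.

\begin{cor}
\label{cor - vertices}
Let $\{x_n\}$ be a sequence of vertices in $\overline{\mathscr Q}$ such that $d(x_n,\Pi^a)$ has a limit in $[0,+\infty]$ for each $a\in S$.
Let $I$ be the set of simple roots for which this limit is finite.
Then $p_I(x_n)$ is eventually equal to a point $z$, and $K_{x_n}$ converges to the Zariski dense subgroup $K_{I,z}\ltimes U$ of $P_I$.
The group $K_{I,z}$ is maximal compact in $M$ if $z$ is a vertex, and in particular if the $x_n$ are special.
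\end{cor}

{\it Proof}.~
The group $T_F$ has finitely many orbits on the vertices of $A$, so the values of a root on these vertices lie in finitely many classes modulo ${\bf Z}$.
For $a\in I$, the convergent sequence $a(x_n)$ is therefore eventually constant.
Thus $p_I(x_n)$ is eventually constant, and Theorem \ref{th - parahoric} and Proposition \ref{prop - limit} apply.
A special vertex lies on a wall of each direction, so it projects to a vertex of $A_I$.
\qed

\subsubsection{}
Finally we leave the Weyl chamber, and recover \cite[Corollary 4]{GR} together with the list of all limits.

\begin{cor}
\label{cor - all}
Let $G$ be simply connected.
If $k_n\to k$ in $K_o$ and $\{x_n\}$ is $I$-canonical with facet $\sigma$, then $K_{k_n.x_n}$ converges to $kD_{I,z}k^{-1}$ for $z\in\sigma$.
Every Chabauty limit of parahoric subgroups has this form, for some $I\subset S$.
\end{cor}

{\it Proof}.~
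By (C1) and (C2), $H_n\to H$ implies $k_nH_nk_n^{-1}\to kHk^{-1}$, so the first claim follows from Theorem \ref{th - parahoric}.
By the Cartan decomposition $X=K_o.\overline{\mathscr Q}$ \cite[4.4.3]{BT1}, any sequence in $X$ can be written $k_n.x_n$ with $k_n\in K_o$ and $x_n\in\overline{\mathscr Q}$.
Pass to a subsequence along which $k_n$ converges and each $a(x_n)$, $a\in S$, converges in $[0,+\infty]$.
Let $I$ be the set of simple roots with finite limit.
The bounded sequence $\{p_I(x_n)\}$ meets finitely many facets, so a further subsequence of $\{x_n\}$ is $I$-canonical.
\qed

\section{The examples of ${\rm Sp}_4$ and of real groups}
\label{s - examples}

The first example shows that maximality in Corollary \ref{cor - vertices} needs a hypothesis.
The second concerns the question, raised in \cite[5.3.3]{GR}, of simplifying the archimedean theory.

\subsection{Non-special vertices}
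\label{ss - Sp4}
Let $G={\rm Sp}_4$.
Then $A={\bf R}^2$ with coordinates $e_1,e_2$, the simple roots are $e_1-e_2$ and $2e_2$, and the walls are the lines on which a root takes an integer value.
The point $x_n=(n+\frac12,n)$ of $\overline{\mathscr Q}$ lies on the walls $2e_1=2n+1$ and $2e_2=2n$, so it is a vertex.
Corollary \ref{cor - vertices} applies with $I=\{e_1-e_2\}$ and $M\simeq{\rm GL}_2(F)$.
The root $e_1-e_2$ identifies $A_I$ with ${\bf R}$ and its vertices with ${\bf Z}$, and here $z=\frac12$.
By Proposition \ref{prop - limit}, the group $K_{I,z}$ is not maximal compact; it is an Iwahori subgroup of ${\rm GL}_2(F)$.
No other choice of parabolic subgroup or Levi factor changes this, since $P_I$ is the Zariski closure of the limit and $K_{I,z}$ is the image of the limit in $P/U$.

\subsection{Real groups}
Lemma \ref{lemma - cell} uses only (A2) and (A3), which also hold over ${\bf R}$.
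Let $G$ be a semisimple ${\bf R}$-group, and let $K$ be the fixed group of a Cartan involution of $G_{\bf R}$ which inverts $T_{\bf R}$.
For a contracting sequence $\{t_n\}$, we claim that
$$t_nKt_n^{-1}\longrightarrow(K\cap M)\ltimes U,$$
which is the basic limit computed in \cite{GJT} and \cite{Haettel}.

The involution exchanges $P$ and $P^-$, so $K\cap P^-=K\cap M$.
Hence (C2) follows from Lemma \ref{lemma - cell} and the compactness of $K$.
Since $t_n$ centralizes $K\cap M$, it is enough to check (C1) for $u\in U$.
As ${\rm Lie}(K)+{\rm Lie}(P^-)={\rm Lie}(G_{\bf R})$ and $t_n^{-1}ut_n\to1$, we can write $t_n^{-1}ut_n=k_nq_n$ for large $n$, with $k_n\in K$ and $q_n\to1$ in $P^-$.
Then $t_nq_nt_n^{-1}\to1$ by (A3), and so $t_nk_nt_n^{-1}\to u$.

\end{document}
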